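\documentclass[12pt, twoside, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Prb}{\mathbb P}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\rot}{R}
\newcommand{\eps}{\varepsilon}

\title[The rotation strategy is almost always optimal]{The rotation strategy is almost always optimal in Penney's game for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
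\subjclass[2020]{Primary 05A05; Secondary 60C05, 91A05}
\keywords{Consecutive permutation patterns, Penney's game, optimal strategy, first occurrence}

\begin{document}

\begin{abstract}
In the permutation version of Penney's game, each of two players names a
pattern of length $k$, and the winner is the one whose pattern is the first to
appear consecutively in a random sequence. Roy Choudhury proved, with computer
assistance, the conjecture of Elizalde and Lin that the rotation
$a_ka_1\cdots a_{k-1}$ beats $a_1\cdots a_k$, and showed that it wins with
probability at least $1/2+0.0053/(k+1)$ when $k\ge8$. We strengthen this
theorem in three ways, without a computer. For every $k\ge3$, the rotation is
the more likely winner at each individual stopping time $n>k$. Its least
winning probability is $k/(2k-1)$, up to an error of at most $1/(k-1)!$. For
$k\ge8$ it is the unique optimal response to all but two patterns if $k$ is
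even, and to all but four if $k$ is odd. We also find the optimal responses to
these exceptions and the optimal choices of the first player, which solves the
game for $k\ge8$. The proofs rest on an approximate version of Conway's
formula with a factorially small error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Races between patterns in a random sequence go back to a coin game of
Penney~\cite{Penney}, in which two players name words of equal length and the
word that is tossed first wins. For words the game is well understood.
Conway's formula, described by Gardner~\cite{Gardner}, gives the odds in terms
of the overlaps of the two words. Guibas and Odlyzko~\cite{GO} showed that a
best response is obtained by dropping the last letter of the opponent's word
and putting a suitable letter in front. Felix~\cite{Felix} characterized that
letter, and Csirik~\cite{Csirik} found the best choices for the first player
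in the binary game.

Elizalde and Lin~\cite{EL} replaced words by consecutive permutation patterns.
Let $X_1,X_2,\ldots$ be independent with the same continuous law. A
\emph{window} consists of $k$ consecutive terms, and its \emph{pattern} is the
permutation $\st(\cdot)\in\Sn_k$ formed by their ranks. For $V\in\Sn_k$, let
$T_V$ be the least $n$ such that the window ending with $X_n$ has pattern $V$.
The first player picks $A=a_1\cdots a_k$, the second player picks $C\ne A$,
and the second player wins if $T_C<T_A$. Elizalde and Lin determined all the
winning probabilities for $k=3$. They conjectured that the \emph{rotation}
\[
 B=\rot(A)=a_ka_1\cdots a_{k-1}
\]
always wins with probability above $1/2$, and in their Problem~6.2 they asked
for an optimal response.

\begin{example}\label{ex:2341}
Take $A=2341$, so that $B=1234$. Five orderings of five observations end with
$A$, but two of them, $13452$ and $23451$, begin with $B$. Of the five
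orderings that end with $B$, only $12345$ begins with $A$ or $B$. At time five
the odds in favor of $B$ are therefore $4:3$. For $A=23\cdots k1$, the same
count gives odds $k:(k-1)$ at time $k+1$.
\end{example}

The conjecture was recently proved by Roy Choudhury, using signed clusters for
$k\ge8$ and exact machine computation for $3\le k\le7$.

\begin{theorem}[Roy Choudhury~\cite{RC}]\label{thm:RC}
If $k\ge3$ and $A\in\Sn_k$, then $\Prb(T_{\rot(A)}<T_A)>1/2$. If $k\ge8$, this
probability is at least $1/2+0.0053/(k+1)$.
\end{theorem}

That paper leaves three problems open: whether the rotation is ahead at every
stopping time \cite[Question~7.1]{RC}, whether its least advantage has order
$1/k$ \cite[Question~7.2]{RC}, and the problem of the optimal response. We
settle the first two, and we settle the third for $k\ge8$.

\begin{theorem}\label{thm:time}
Let $k\ge3$, $A\in\Sn_k$ and $B=\rot(A)$. For every $n>k$,
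\[
 \Prb(T_B=n<T_A)>\Prb(T_A=n<T_B).
\]
\end{theorem}

Both sides equal $1/k!$ at $n=k$, so summing over $n$ gives the conjecture of
Elizalde and Lin. The next theorem says that the odds in
Example~\ref{ex:2341} describe the worst case of the whole game.

\begin{theorem}\label{thm:sharp}
For every $k\ge3$,
\[
 \left|\,\min_{A\in\Sn_k}\Prb(T_{\rot(A)}<T_A)-\frac{k}{2k-1}\right|
 \le\frac1{(k-1)!}.
\]
\end{theorem}

In particular, the rotation wins with probability greater than $1/2+1/(4k)$
for $k\ge7$, and the constant $1/4$ is best possible.

To describe optimal play, put $L=23\cdots k1$ and, when $k=2m-1$ is odd,
\[
 Z=1,\ m+1,\ 2,\ m+2,\ \ldots,\ m-1,\ 2m-1,\ m.
\]
The \emph{complement} of a pattern replaces each entry $v$ by $k+1-v$. We call
$L$, $Z$ and their complements \emph{exceptional}. A response $C$ to $A$ is
\emph{optimal} if it maximizes $\Prb(T_C<T_A)$, and a first move $A$ is
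optimal if it minimizes this maximum.

\begin{theorem}\label{thm:optimal}
Let $k\ge8$. Every $A\in\Sn_k$ has a unique optimal response.
\begin{enumerate}
\item If $A$ is not exceptional, this response is $\rot(A)$.
\item The optimal response to $L$ is $k12\cdots(k-1)$.
\item The optimal response to $Z$ is $\rot(Z)$ with the values $m$ and $m+1$
interchanged.
\end{enumerate}
Complementary patterns have complementary optimal responses. The optimal first
moves are exactly $L$ and its complement when $k$ is even, and exactly $Z$ and
its complement when $k$ is odd. Under optimal play the second player wins with
probability
\[
 \frac12+\frac1{4k}+\frac7{8k^2}+O(k^{-3})\quad(k\text{ even}),\qquad
 \frac12+\frac1{4k}+\frac3{8k^2}+O(k^{-3})\quad(k\text{ odd}).
\]
\end{theorem}

For $k=9$, for example, the first player should choose $162738495$ or its
complement, and the best answer to $162738495$ is $615273849$.
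Theorem~\ref{thm:optimal} makes no claim about $k\le7$.

The paper has the following plan. Section~\ref{sec:odds} compares the winning
odds with the probability that an occurrence is overlapped by an earlier one;
this step replaces the cluster expansion of~\cite{RC}.
Section~\ref{sec:overlaps} estimates that probability, starting from the
overlap formula of~\cite{RC}. Sections~\ref{sec:time}, \ref{sec:sharp}
and~\ref{sec:optimal} prove Theorems~\ref{thm:time}, \ref{thm:sharp}
and~\ref{thm:optimal}, and Section~\ref{sec:questions} lists what remains open.
Appendix~\ref{app:matrices} contains a few small integer matrices used for
$k=3$. Every computation can be checked by hand.

Throughout, $k\ge3$ and $B$ denotes $\rot(A)$. Complementing both patterns
changes no probability and commutes with $\rot$. We use the notation
\[
 t_d=\frac{k!}{(k+d)!},\qquad
 \gamma=\binom{2k-2}{k-1}t_{k-1}=\frac{k}{(2k-1)(k-1)!},\qquad
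 \delta=\frac{2(k-1)}{k!}.
\]

\section{Overlap probabilities and winning odds}\label{sec:odds}

In this section $U,V\in\Sn_k$ are any two distinct patterns. A window with
pattern $U$ or $V$ is a \emph{target}. Let $T=\min(T_U,T_V)$ and
$f_n=\Prb(T>n)$. Disjoint windows are independent, so
$\E T=\sum_{n\ge0}f_n$ is finite. Write $V[n]$ for the event that the window
ending at time $n$ has pattern $V$, and put $p_n^V=\Prb(T=n,\,V[n])$.

\begin{definition}
For $1\le d<k$, let $e_d(V|U)$ count the permutations of length $k+d$ in which
the first window is a target, the last window has pattern $V$, and no window in
between is a target. The \emph{overlap probability} of $V$ against $U$ is
\[
 s(V|U)=\sum_{d=1}^{k-1}e_d(V|U)\,t_d .
\]
\end{definition}

For $1\le d<k$, let $E^V_{n,d}$ be the event that $V[n]$ holds and the latest
earlier target ends at time $n-d$. It is empty if $n<k+d$. Otherwise it depends
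only on $X_{n-k-d+1},\ldots,X_n$, so
\begin{equation}\label{eq:indep}
 \Prb(T>n-k-d,\ E^V_{n,d})=f_{n-k-d}\,\frac{e_d(V|U)\,t_d}{k!}.
\end{equation}
These events are disjoint for fixed $n$. Thus, for $n\ge2k-1$, the number
$s(V|U)$ is the conditional probability, given $V[n]$, that an earlier target
overlaps the window ending at $n$.

If $T>n-k$ and $V[n]$ holds, then either $T=n$ or exactly one of the events
$E^V_{n,d}$ occurs. Hence, for $n\ge k$,
\begin{equation}\label{eq:basic}
 \frac{f_{n-k}}{k!}=p_n^V+\sum_{d=1}^{k-1}\Prb(T>n-k,\ E^V_{n,d}).
\end{equation}
Appending a target to an unfinished game in this way is the device of Guibas
and Odlyzko~\cite{GO}. For words it leads to Conway's formula. For permutations
the last sum does not factor, but it comes very close.

\begin{proposition}\label{prop:conway}
Let $\theta_V=k!\,\Prb(T_V<T_U)/\E T$. Then $\theta_V\le1$ and
\[
 1-s(V|U)\le\theta_V\le1-s(V|U)+\delta .
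\]
\end{proposition}

\begin{proof}
Summing~\eqref{eq:basic} over $n\ge k$ gives $\theta_V\le1$. Likewise
$\theta_U\le1$, and since $\theta_U+\theta_V=k!/\E T$ we get $\E T\ge k!/2$.
Combining the same sum with~\eqref{eq:indep} gives
\[
 \Prb(T_V<T_U)=\frac{\E T}{k!}\bigl(1-s(V|U)\bigr)
 +\sum_{n\ge k}\sum_{d=1}^{k-1}\Prb(n-k-d<T\le n-k,\ E^V_{n,d}).
\]
For fixed $n$, the events in the double sum are disjoint and are contained in
the intersection of the independent events $\{n-2k+1<T\le n-k\}$ and $V[n]$.
Each value of $T$ satisfies $n-2k+1<T\le n-k$ for $k-1$ values of $n$. The
double sum therefore lies between $0$ and $(k-1)/k!$. Now multiply by
$k!/\E T\le2$.
\end{proof}

We measure a response $C$ to $A$ by its \emph{margin}
\[
 \Delta(A,C)=1-\frac{\Prb(T_A<T_C)}{\Prb(T_C<T_A)}=1-\frac{\theta_A}{\theta_C}.
\]
The winning probability of $C$ is $1/(2-\Delta(A,C))$, which increases with the
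margin.

\begin{corollary}\label{cor:margin}
Let $A\ne C$.
\begin{enumerate}
\item[(a)] $\Delta(A,C)\le s(A|C)$.
\item[(b)] $\Delta(A,C)\ge s(A|C)-s(C|A)-\delta$, provided the right side is
nonnegative.
\item[(c)] If $s(C|A)\ge t_1$ and $s(A|C)\le2t_1+z$ with $z\ge0$, then
$\Delta(A,C)\le\frac{k+1}{k}(t_1+z+\delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use $\theta_A\ge1-s(A|C)$ and $\theta_C\le1$. For (b), put
$y=1-s(A|C)+\delta$ and $s=s(C|A)$. Then $y>0$ and $y+s\le1$, so
$\theta_A/\theta_C\le y/(1-s)\le y+s$. For (c), use
$\theta_A/\theta_C\ge(1-2t_1-z)/(1-t_1+\delta)$ and $1-t_1=k/(k+1)$.
\end{proof}

To work at a single time we need to know that $f_n$ decays slowly. The proof
is the induction behind the Lov\'asz local lemma, which
Perarnau~\cite{Perarnau} applied to consecutive patterns.

\begin{lemma}\label{lem:growth}
Suppose that $\lambda>1$ and $2\lambda^{k-1}/k!\le1-1/\lambda$. Then
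$f_{n-1}\le\lambda f_n$ for all $n\ge1$. In particular, every $f_n$ is
positive.
\end{lemma}

\begin{proof}
For $n<k$ we have $f_{n-1}=f_n=1$. For $n\ge k$, \eqref{eq:basic} and induction
give
\[
 f_{n-1}-f_n=p_n^U+p_n^V\le\frac{2f_{n-k}}{k!}
 \le\frac{2\lambda^{k-1}}{k!}f_{n-1}\le\Bigl(1-\frac1\lambda\Bigr)f_{n-1}.
 \qedhere
\]
\end{proof}

\section{Overlap counts and exceptional patterns}\label{sec:overlaps}

We next bound the numbers $e_d$. For $1\le d<k$, let $N_d(U,V)$ count the
permutations of length $k+d$ whose first window has pattern $U$ and whose last
window has pattern $V$. Then
\[
 e_d(V|U)\le N_d(U,V)+N_d(V,V),
\]
with equality for $d=1$. Call the first $d$ entries \emph{old}, the last $d$
entries \emph{new}, and the others \emph{shared}. The values of the shared
entries cut the line into $k-d+1$ \emph{gaps}. The pattern $U$ prescribes the
number $\alpha_j$ of old entries in gap $j$, and $V$ prescribes the number
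$\beta_j$ of new entries there. The following lemma is taken from
\cite[Lemmas~4.1 and~4.3]{RC}; we include the short argument.

\begin{lemma}\label{lem:overlap}
We have $N_d(U,V)=0$ unless $\st(u_{d+1}\cdots u_k)=\st(v_1\cdots v_{k-d})$.
In that case
\begin{equation}\label{eq:product}
 N_d(U,V)=\prod_j\binom{\alpha_j+\beta_j}{\alpha_j}\le\binom{2d}d,
\end{equation}
and the bound can be halved if
$\{u_1,\ldots,u_d\}\ne\{v_{k-d+1},\ldots,v_k\}$.
\end{lemma}

\begin{proof}
If the two patterns agree on the shared entries, the only freedom is to
interleave the old and the new entries within each gap. This gives the product.
In Vandermonde's expansion of $\binom{2d}d$ over groups of sizes
$\alpha_j+\beta_j$, the terms indexed by $(\alpha_j)$ and by $(\beta_j)$ both
equal this product. These vectors encode the two sets in the statement by the
same injective rule, so they index different terms when the sets differ.
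\end{proof}

The last $d$ entries of $B$ are $a_{k-d},\ldots,a_{k-1}$. Hence
\begin{equation}\label{eq:half}
 N_d(U,U)\le\frac12\binom{2d}d\quad(d\le k-1),\qquad
 N_d(A,B)\le\frac12\binom{2d}d\quad(d\le k-2).
\end{equation}
We will also use a simple fact repeatedly: if deleting the first entry of a
sequence and deleting its last entry give the same pattern, then all adjacent
comparisons agree, so the sequence is monotone. In particular, $N_1(U,U)$ is
$1$ if $U$ is monotone and $0$ otherwise.

Call $C$ a \emph{predecessor} of $A$ if
$\st(c_2\cdots c_k)=\st(a_1\cdots a_{k-1})$. For each $c\in\{1,\ldots,k\}$
there is one predecessor $A^{(c)}$ with first entry $c$, and $B=A^{(a_k)}$.
By~\eqref{eq:product}, $N_1(C,A)$ is $2$ for $C=B$, is $1$ for the other
predecessors, and is $0$ for all remaining patterns.

\begin{lemma}\label{lem:exceptional}
If $A$ is not exceptional, then $e_1(B|A)=0$. If $A$ is exceptional, then
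$e_1(B|A)=1$ and $e_d(B|A)=0$ for $2\le d\le k-2$.
\end{lemma}

\begin{proof}
We have $N_1(B,B)>0$ exactly when $B$ is monotone, that is, when $A$ is $L$ or
its complement. Next define a permutation $\varphi$ of $\{1,\ldots,k\}$ by
$\varphi(a_i)=a_{i-2}$, with indices modulo $k$. The condition $N_1(A,B)>0$
reads $\st(a_2\cdots a_k)=\st(a_ka_1\cdots a_{k-2})$. It says that $\varphi$ is
increasing on the values other than $a_1$. Such a permutation fixes every value
outside the closed interval between $a_1$ and $\varphi(a_1)$. As $\varphi$ has
no fixed point, $\{a_1,\varphi(a_1)\}=\{1,k\}$. After complementing we may
assume $a_1=1$, and then $a_{i+2}\equiv a_i+1\pmod k$ for all $i$. This is
impossible for even $k$, and for odd $k$ it means $A=Z$. Conversely, $Z$
satisfies the condition. The exceptional patterns are distinct, so
\eqref{eq:half} gives both values of $e_1(B|A)$.

Now let $A\in\{L,Z\}$ and $2\le d\le k-2$. Consider a permutation of length
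$k+d$ that begins with a target and ends with $B$. Its entries $x,y,z$ in
positions $d,d+1,d+2$ lie in the first window, and $y,z$ begin the last window.
If $A=L$, then $y<z$. Neither target has a descent followed by an ascent, so
$x<y$, and the window starting at $x$ has pattern $B$. If $A=Z$, then $y>z$ and
$z$ is the least entry of the last window. Any three consecutive entries of a
target form $132$ or $213$, so $x<z$, and the window starting at $x$ has
pattern $A$. In both cases an intermediate window is a target.
\end{proof}

\begin{lemma}\label{lem:small}
Let $C\ne A$ be a predecessor of $A$.
\begin{enumerate}
\item[(a)] If $k\ge4$, then $N_2(U,U)\le2$ for every $U\in\Sn_k$.
\item[(b)] If $2\le d<k/2$, then $e_d(B|A)\le\frac12\binom{2d}d$ and
$e_d(A|C)\le\binom{2d}d$.
\item[(c)] If $k\ge7$, $A$ is not exceptional and $N_2(C,A)>0$, then
$e_2(B|A)=e_3(B|A)=0$.
\end{enumerate}
\end{lemma}

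\begin{proof}
(a) Suppose that $x_1\cdots x_{k+2}$ begins and ends with $U$. Then
$x_i<x_{i+2}$ if and only if $x_{i+2}<x_{i+4}$, so the entries in odd positions
are monotone, and so are those in even positions. Each of these two
subsequences starts with an old entry, ends with a new entry, and has a shared
entry in between. A gap therefore holds at most one unshared entry from each,
and every factor in~\eqref{eq:product} is $1$ or $2$. The product is at most
$3$ by~\eqref{eq:half}, so it is at most $2$.

(b) Suppose that $N_d(C,V)$ and $N_d(A,V)$ are both positive for some $V$. Then
\[
 \st(a_d\cdots a_{k-1})=\st(v_1\cdots v_{k-d})=\st(a_{d+1}\cdots a_k),
\]
so $a_d\cdots a_k$ and $v_1\cdots v_{k-d}$ are monotone in the same direction.
Note that $k-d-1\ge d$. For $C=V=B$ it would follow that $a_k,a_1,\ldots,a_k$
is strictly monotone, which is absurd. So one of $N_d(B,B)$ and $N_d(A,B)$
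vanishes, and \eqref{eq:half} gives the first bound. For $V=A$ it follows that
$A$ is monotone. Thus the second bound holds if $A$ is not monotone. If $A$ is
monotone, then so is the permutation counted by $N_d(A,A)$, and it contributes
nothing to $e_d(A|C)$.

(c) Here $\st(a_2\cdots a_{k-1})=\st(a_1\cdots a_{k-2})$, so
$a_1\cdots a_{k-1}$ is monotone. Since $B$ is not monotone, neither are its
first three entries. For $d=2,3$, however, the entries in positions
$d+1,d+2,d+3$ are monotone in both $A$ and $B$. Hence $N_d(A,B)=N_d(B,B)=0$.
\end{proof}

Put $g_d=\binom{2d}dt_d/t_1$. For fixed $d\ge2$ this decreases with $k$, and
$g_{d+1}/g_d<4/(k+d+1)$. Also $g_{k-1}=(k+1)\gamma$ decreases with $k$ and
equals $5/36$ at $k=5$. For $k\ge8$, evaluation at $k=8$ gives
\begin{equation}\label{eq:numbers}
 g_2\le\frac35,\quad g_3\le\frac2{11},\quad
 \sum_{d\ge4}g_d\le\frac7{132}\cdot\frac{13}9<0.077,\quad
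 g_{k-1}<0.001,\quad\delta<0.004\,t_1 .
\end{equation}

\begin{proposition}\label{prop:sB}
If $k\ge5$, then $s(B|A)\le t_1+\frac32\gamma$ for every $A$. If $k\ge8$ and
$A$ is not exceptional, then $s(B|A)\le0.47\,t_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} and~\eqref{eq:half}, $e_d(B|A)\le\binom{2d}d$ for
$d\le k-2$, and $e_{k-1}(B|A)t_{k-1}\le\frac32\gamma$. With
Lemma~\ref{lem:exceptional}, this settles the exceptional patterns. For the
others, Lemmas~\ref{lem:exceptional} and~\ref{lem:small}(b) give
\[
 \frac{s(B|A)}{t_1}\le\frac12g_2+\sum_{d=3}^{k-1}g_d+\frac12g_{k-1}.
\]
For $k=5$ the right side is $\frac37+\frac5{14}+\frac5{24}<1$. For $k\ge6$ it
is at most $\frac38+\frac5{18}\cdot\frac53+\frac5{72}<1$. For $k\ge8$,
Lemma~\ref{lem:small}(b) also halves the term $g_3$, and \eqref{eq:numbers}
gives the bound $0.3+\frac1{11}+0.077+0.0005<0.47$.
\end{proof}

\section{The advantage at each stopping time}\label{sec:time}

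In this section the targets are $A$ and $B$, and we show that $p_n^B>p_n^A$ for
$n>k$. Put
\[
 q_n=\Prb(T=n-k,\ B[n-1],\ A[n]).
\]

\begin{lemma}\label{lem:step}
If $\lambda$ is as in Lemma~\ref{lem:growth} and $n>k$, then
\[
 k!\,(p_n^B-p_n^A)\ge
 f_{n-k-1}\Bigl(2t_1-\sum_{d=1}^{k-1}\lambda^{d-1}e_d(B|A)\,t_d\Bigr)-k!\,q_n .
\]
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:basic} is the same for both targets, so
\[
 p_n^B-p_n^A=\sum_d\Prb(T>n-k,\ E^A_{n,d})-\sum_d\Prb(T>n-k,\ E^B_{n,d}).
\]
Since $N_1(B,A)=2$, the first sum is at least
\[
 \Prb(T>n-k,\ B[n-1],\ A[n])=\frac{2t_1f_{n-k-1}}{k!}-q_n .
\]
Bound each nonzero term of the second sum by~\eqref{eq:indep}, and use
$f_{n-k-d}\le\lambda^{d-1}f_{n-k-1}$.
\end{proof}

\subsection{Lengths five and above}
Define $\lambda$ by $1-1/\lambda=1/(2k^2)$. Bernoulli's inequality gives
$\lambda^{k-1}\le25/23$. As $k!\ge\frac{100}{23}k^2$ for $k\ge5$,
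Lemma~\ref{lem:growth} applies. The events $\{T=n-k\}$ and $A[n]$ are
independent, so
\[
 k!\,q_n\le\Prb(T=n-k)\le\frac{f_{n-k-1}}{2k^2}\le\frac3{25}\,t_1f_{n-k-1}.
\]
Proposition~\ref{prop:sB} and $\gamma\le\frac5{36}t_1$ give
$s(B|A)\le\frac{29}{24}t_1$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:large}
 k!\,(p_n^B-p_n^A)\ge
 \Bigl(2-\frac{25}{23}\cdot\frac{29}{24}-\frac3{25}\Bigr)t_1f_{n-k-1}>0 .
\end{equation}

\subsection{Length four}
Lemma~\ref{lem:growth} holds with $\lambda=8/7$. Let $Q$ count the permutations
of length $8$ whose first window is a target and whose last two windows have
patterns $B$ and $A$, in this order. Then $q_n=0$ for $n<8$, and otherwise
$q_n\le f_{n-8}Q/8!\le\lambda^3f_{n-5}Q/8!$. Write $e_d=e_d(B|A)$. By
Lemma~\ref{lem:step}, it is enough that
\[
 \frac{e_1}5+\frac{\lambda e_2}{30}+\frac{\lambda^2e_3}{210}
 +\frac{\lambda^3Q}{1680}<\frac25 .
\]
Rounding the coefficients up, we will check that
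\begin{equation}\label{eq:four}
 0.2\,e_1+0.0381\,e_2+0.0063\,e_3+0.0009\,Q<0.4 .
\end{equation}

After complementing, $r=a_4$ is $1$ or $2$. The target $A$ ends with $r$, and
$B$ begins with $r$ and ends with $a_3\ne r$. The two permutations of length
$5$ with windows $B,A$ begin with $r$ and $r+1$. A pattern of length $4$ ending
with $u$ and a pattern of length $\ell$ beginning with $v$ can be joined at one
shared entry in
\[
 \binom{u+v-2}{u-1}\binom{4+\ell-u-v}{4-u}
\]
ways, by the interleaving argument of Lemma~\ref{lem:overlap}. A first window
ending with $u=1,2,3,4$ therefore contributes at most the following amounts.
\[
 \begin{array}{c@{\qquad}c@{\qquad}c}
 \toprule
 &\text{to }e_3&\text{to }Q\\
 \midrule
 r=1&20,\ 10,\ 4,\ 1&55,\ 35,\ 17,\ 5\\
 r=2&10,\ 12,\ 9,\ 4&30,\ 38,\ 30,\ 14\\
 \bottomrule
 \end{array}
\]
We add the entries for $u=r$ and $u=a_3$. Furthermore $N_2(B,B)\le2$ and
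$N_2(A,B)\le3$, and $N_2(A,B)=0$ when $r=1$, because $a_3a_4a_1$ is then not
monotone. Together with Lemma~\ref{lem:exceptional}, this gives the following
upper bounds, which prove~\eqref{eq:four}.
\[
 \begin{array}{l@{\qquad}cccc@{\qquad}c}
 \toprule
 &e_1&e_2&e_3&Q&\text{left side of \eqref{eq:four}}\\
 \midrule
 A=2341&1&0&21&60&0.3863\\
 r=1,\ A\ne2341&0&2&30&90&0.3462\\
 r=2&0&5&22&68&0.3903\\
 \bottomrule
 \end{array}
\]

\subsection{Length three}
Here we use a recurrence with nonnegative coefficients. Among the permutations
of length $n$ that begin with $i,j$ and whose only target is the last window,
let $M_n(i,j)$ be the number ending with $B$ minus the number ending with $A$.
We regard $M_n$ as a matrix with zero diagonal. Its \emph{total}, the sum of
its entries, is $n!\,(p_n^B-p_n^A)$. Deleting the first entry gives, for
$n\ge3$ and $i\ne j$,
\begin{equation}\label{eq:recurrence}
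 M_{n+1}(i,j)=\sum_{\substack{1\le u\le n+1,\ u\ne i,j\\ \st(iju)\notin\{A,B\}}}
 M_n(j',u'),
\end{equation}
where $v'=v$ for $v<i$ and $v'=v-1$ for $v>i$.

Up to complement, $A$ is $123$, $132$ or $231$. In none of these cases is $321$
a target, so $M_{n+1}(n+1,n)$ is the sum of the last row of $M_n$. Hence, once
$M_n$ is nonnegative with a nonzero last row, the same is true of all later
matrices, and their totals are positive.

Let $A=123$. The totals of $M_4$ and $M_5$, which are displayed in
Appendix~\ref{app:matrices}, are $3$ and $6$. By~\eqref{eq:recurrence}, an
entry of $M_6$ is the sum of the part of a row of $M_5$ to the left of the
diagonal, plus a possibly empty final segment of the part to the right. The
left sums are $0,1,1,2,0$, and they form the last row of $M_6$. All the final
segments have nonnegative sums, so $M_6\ge0$.

Let $A=132$. The sum in~\eqref{eq:recurrence} is over $u<i$ and, if $i<j$, also
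over $u>j$. The matrices $M_4,\ldots,M_9$ are displayed in
Appendix~\ref{app:matrices}, and their totals are $1,2,5,22,102,587$. An entry
of $M_{10}$ is the sum of an initial segment of a row of $M_9$, possibly
together with the part of that row to the right of the diagonal. The three
negative entries of $M_9$ lie to the left of the diagonal in different rows,
and each is outweighed by the first entry of its row. So $M_{10}\ge0$. Its last
row consists of the row sums of $M_9$, which are positive.

Let $A=231$. Write $\rho_n(i)$ for the sum of row $i$ of $M_n$, and put
$\rho_2=0$. By~\eqref{eq:recurrence}, $M_{n+1}(i,j)$ equals $\rho_n(j)$ for
$i>j$, and equals $\sum_{v=i}^{j-2}\rho_{n-1}(v)$ for $i<j$. Therefore
\[
 \rho_{n+1}(i)=\sum_{j<i}\rho_n(j)+\sum_{v=i}^{n-1}(n-v)\rho_{n-1}(v).
\]
Starting from $\rho_3=(1,-1,0)$, we obtain
\begin{gather*}
 \rho_4=(0,1,0,0),\qquad\rho_5=(1,-2,1,1,1),\qquad\rho_6=(3,4,-1,0,1,2),\\
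 \rho_7=(3,1,13,9,7,7,9),\qquad\rho_8=(38,23,4,21,30,35,40,49).
\end{gather*}
These five vectors have positive sums. The last two are positive, so $M_9\ge0$,
and its last row is $\rho_8$.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The two sides of the asserted inequality are $p_n^B$ and $p_n^A$. They are
compared in~\eqref{eq:large} for $k\ge5$, by~\eqref{eq:four} for $k=4$, and by
the three cases above for $k=3$.
\end{proof}

\section{The sharp estimate}\label{sec:sharp}

We first record the overlaps of the extremal pattern $L$. Its only descent is
at the end, so
\begin{equation}\label{eq:LL}
 N_d(L,L)=0\quad(d\le k-2),\qquad N_{k-1}(L,L)\,t_{k-1}\le\frac\gamma2 .
\end{equation}
If a permutation of length $k+d$ with $d<k$ begins with $\rot(L)=12\cdots k$
and ends with $L$, then it increases up to its last entry. For $d\ge2$ it thus
has an intermediate target. Consequently
\begin{equation}\label{eq:Lrot}
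 s(L|\rot(L))\le2t_1+\frac\gamma2,\qquad s(\rot(L)|L)\ge t_1,
\end{equation}
where the second bound comes from Lemma~\ref{lem:exceptional}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $x=\frac32(k+1)\gamma$ and $y=(k+1)\delta$. Then $x\le y$, and
\begin{equation}\label{eq:xy}
 (k-1)x+ky=\Bigl(\frac{3k}{2(2k-1)}+2\Bigr)\frac{k^2-1}{(k-1)!}
 \le\frac{3(k^2-1)}{(k-1)!}\le\frac{(2k-1)^2}{(k-1)!}.
\end{equation}
Recall that $\Prb(T_B<T_A)=\theta_B/(\theta_A+\theta_B)$.

For $k=3,4$, the lower bound $k/(2k-1)-1/(k-1)!$ is less than $1/2$ and follows
from Theorem~\ref{thm:time}. Let $k\ge5$. Since $s(A|B)\ge2t_1$,
Propositions~\ref{prop:conway} and~\ref{prop:sB} give
$(k+1)\theta_A\le k-1+y$ and $(k+1)\theta_B\ge k-x$ for every $A$. Hence
\[
 \frac k{2k-1}-\Prb(T_B<T_A)\le\frac k{2k-1}-\frac{k-x}{2k-1+y-x}
 \le\frac{(k-1)x+ky}{(2k-1)^2}.
\]
For the upper bound take $A=L$, with any $k\ge3$. By~\eqref{eq:Lrot} and
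Proposition~\ref{prop:conway}, $(k+1)\theta_A\ge k-1-x/3$ and
$(k+1)\theta_B\le k+y$. Hence
\[
 \Prb(T_B<T_A)-\frac k{2k-1}\le\frac{k+y}{2k-1+y-x/3}-\frac k{2k-1}
 \le\frac{kx/3+(k-1)y}{(2k-1)^2}.
\]
Both bounds are at most $1/(k-1)!$ by~\eqref{eq:xy}.
\end{proof}

\section{Optimal play}\label{sec:optimal}

From now on $k\ge8$, so that $t_2\le t_1/10$ and $t_3\le t_2/11$. We compare
the margins of all responses, first for the patterns that are not exceptional
and then for $L$ and $Z$.

\subsection{Patterns that are not exceptional}

\begin{proposition}\label{prop:generic}
If $A$ is not exceptional, then $B$ is its unique optimal response, and
$\Delta(A,B)>1.52\,t_1$.
\end{proposition}

\begin{proof}
Put $\chi=N_1(A,A)$, so that $s(A|B)\ge(2+\chi)t_1$.
Corollary~\ref{cor:margin}(b), Proposition~\ref{prop:sB}
and~\eqref{eq:numbers} give
\[
 \Delta(A,B)\ge(2+\chi)t_1-s(B|A)-\delta>1.52\,t_1 .
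\]
Let $C\notin\{A,B\}$. By Corollary~\ref{cor:margin}(a), it suffices to show
that
\begin{equation}\label{eq:generic}
 s(B|A)+s(A|C)+\delta<(2+\chi)t_1 .
\end{equation}
Write $h_d=e_d(B|A)+e_d(A|C)$. By \eqref{eq:product} and~\eqref{eq:half},
$h_d\le\frac52\binom{2d}d$ for $d\le k-2$, and $h_{k-1}\le3\binom{2k-2}{k-1}$.
Thus \eqref{eq:numbers} gives
\[
 \sum_{d=4}^{k-1}h_dt_d+\delta\le(2.5\cdot0.077+0.0005+0.004)\,t_1=0.197\,t_1 .
\]
For $d\le3$ we use Lemmas~\ref{lem:exceptional} and~\ref{lem:small}, together
with \eqref{eq:product} and~\eqref{eq:half}. They give the upper bounds below,
written as a bound on $e_d(B|A)$ plus a bound on $e_d(A|C)$ for $d=2,3$.
\[
 \begin{array}{l@{\qquad}ccc@{\qquad}c}
 \toprule
 C&h_1&h_2&h_3&h_1+\frac{h_2}{10}+\frac{h_3}{110}\\
 \midrule
 \text{not a predecessor}&\chi&3+8&10+30&\chi+1.464\\
 \text{predecessor, }N_2(C,A)=0&\chi+1&3+2&10+20&\chi+1.773\\
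 \text{predecessor, }N_2(C,A)>0&\chi+1&0+6&0+20&\chi+1.782\\
 \bottomrule
 \end{array}
\]
Since $1.782+0.197<2$, this proves~\eqref{eq:generic}.
\end{proof}

\subsection{Exceptional patterns}
Put $\eps=1/(k-2)!$. Then
\[
 \delta=\frac{2\eps}k\le0.25\,\eps,\quad
 \gamma=\frac{k\eps}{(2k-1)(k-1)}\le0.08\,\eps,\quad
 \binom{2k-4}{k-2}t_{k-2}=\frac{k\eps}{2(2k-3)}\le0.31\,\eps .
\]
Moreover $\eps\le1.4\,t_3$, and $\eps\le0.27\,t_3$ when $k\ge9$. The responses
named in Theorem~\ref{thm:optimal} are the predecessors
\[
 L^{(k)}=k12\cdots(k-1),\qquad
 Z^{(m+1)}=m+1,\ 1,\ m,\ 2,\ m+2,\ \ldots,\ m-1,\ 2m-1 .
\]

\begin{lemma}\label{lem:common}
Let $(A,C^*)$ be $(L,L^{(k)})$ or $(Z,Z^{(m+1)})$.
\begin{enumerate}
\item[(a)] $s(C^*|A)+\delta\le0.7\,\eps$.
\item[(b)] If $C$ is not a predecessor of $A$, then
$\sum_dN_d(C,A)\,t_d\le0.86\,t_1$.
\item[(c)] If $s(A|B)\le2t_1+2.8\,t_3$, then $\Delta(A,B)<t_1+2t_2$.
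\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first three entries of $C^*$ form $312$, and no other three consecutive
entries of $A$ or $C^*$ do. So $e_d(C^*|A)=0$ for $d\le k-3$. Also
$N_{k-2}(C^*,C^*)=0$, because $C^*$ begins with a descent and ends with an
ascent. Hence $s(C^*|A)\le0.31\,\eps+\frac32\gamma\le0.43\,\eps$.

(b) We have $N_1(C,A)=0$, and $\sum_{d\ge2}g_d<0.86$ by~\eqref{eq:numbers}.

(c) Lemma~\ref{lem:exceptional} gives $s(B|A)\ge t_1$. Since
$\frac{k+1}kt_1=t_1+\frac{k+2}kt_2$ and $\delta\le0.35\,t_3$,
Corollary~\ref{cor:margin}(c) gives
$\Delta(A,B)\le t_1+1.25\,t_2+3.6\,t_3<t_1+2t_2$.
\end{proof}

\begin{proposition}\label{prop:L}
The unique optimal response to $L$ is $L^{(k)}$, and
\[
 t_1+4t_2\le\Delta(L,L^{(k)})\le t_1+4t_2+11t_3 .
\]
\end{proposition}

\begin{proof}
The pattern $L^{(c)}$ consists of $c$ followed by an increasing sequence. In an
overlap of $L^{(c)}$ with $L$ at shift $d$, one new entry lies in the lowest
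gap and $d-1$ lie in the highest. The $d-1$ old entries after the first lie in
the lowest gap, and the first lies in the highest gap exactly when $c=k$. Thus
\eqref{eq:product} gives
\[
 N_d(L^{(k)},L)=d^2,\qquad N_d(L^{(c)},L)\le d+1\quad(c<k).
\]
The intermediate windows of such an overlap are increasing, so for $c=k$ they
are not targets, and $e_d(L|L^{(k)})\ge d^2$. By
Corollary~\ref{cor:margin}(b) and Lemma~\ref{lem:common}(a),
\[
 \Delta(L,L^{(k)})\ge t_1+4t_2+9t_3-0.7\,\eps\ge t_1+4t_2 .
\]
For $d\ge3$, successive terms $d^2t_d$ have ratio at most $4/27$, so
$\sum_{d\ge3}d^2t_d\le10.6\,t_3$. As $\gamma/2\le0.06\,t_3$, the upper bound
follows from Corollary~\ref{cor:margin}(a) and~\eqref{eq:LL}.

It remains to show that every other response has margin below $t_1+4t_2$. For
$2\le c<k$ we have $N_1(L^{(c)},L)=1$, and $d+1\le\frac49d^2$ for $d\ge3$. The
same argument therefore gives $\Delta(L,L^{(c)})\le t_1+3t_2+5t_3$. The rotation
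$L^{(1)}$ has margin below $t_1+2t_2$, by~\eqref{eq:Lrot} and
Lemma~\ref{lem:common}(c). A response that is not a predecessor has margin at
most $0.86\,t_1+\gamma/2<t_1$, by~\eqref{eq:LL} and Lemma~\ref{lem:common}(b).
\end{proof}

\begin{proposition}\label{prop:Z}
Let $k=2m-1\ge9$. The unique optimal response to $Z$ is $Z^{(m+1)}$, and
\[
 t_1+2t_2+2.8\,t_3\le\Delta(Z,Z^{(m+1)})\le t_1+2t_2+4t_3 .
\]
\end{proposition}

\begin{proof}
Call the entries of $Z$ in odd positions \emph{low} and the others \emph{high}.
The low entries increase, the high entries increase, and every low entry is
below every high entry. We use the same names for the last $k-1$ entries of
$Z^{(c)}$, which follow the pattern of the first $k-1$ entries of $Z$.

Let $d\le k-2$. Comparing the first two shared entries shows that $N_d(Z,Z)=0$
for odd $d$ and $N_d(Z^{(c)},Z)=0$ for even $d$. In the remaining cases there
is a \emph{middle} gap between the shared low and the shared high entries. The
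old low entries lie in the lowest gap, the old high and the new low entries lie
in the middle gap, and the new high entries lie in the highest gap. Hence
\eqref{eq:product} gives
\[
 N_{2j}(Z,Z)=\binom{2j}j,\qquad
 N_{2j+1}(Z^{(c)},Z)=\kappa\binom{2j+1}j,
\]
where $\kappa=2$ if the first entry of $Z^{(c)}$ lies in the middle gap,
$\kappa=j+1$ if it lies in the highest gap, and $\kappa=1$ otherwise. So
$N_d(Z,Z)+N_d(Z^{(c)},Z)$ is $6$ for $d=4$, at most $30$ for $d=5$, and at most
$(d+1)2^{d-2}$ for $d\ge6$. In each case it is at most $6\cdot5^{d-4}$. Adding
the term $d=k-1$, we get
\begin{equation}\label{eq:Ztail}
 \sum_{d=4}^{k-1}\bigl(N_d(Z,Z)+N_d(Z^{(c)},Z)\bigr)t_d
 \le\frac{6(k+5)}{k(k+4)}\,t_3+\frac32\gamma\le0.76\,t_3 .
\end{equation}

We now determine $e_d=e_d(Z|Z^{(c)})$ for $d\le3$. The rotation is $Z^{(m)}$,
so $e_1=2$ for $c=m$ and $e_1=1$ otherwise. Both permutations counted by
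$N_2(Z,Z)$ have middle window $Z^{(m)}$, so $e_2=0$ for $c=m$ and $e_2=2$
otherwise. For $d=3$, write a permutation that begins with $Z^{(c)}$ and ends
with $Z$ as
\[
 x,\ l_0,\ h_0,\ l_1,\ h_1,\ \ldots,\ l_{m-1},\ h_{m-1},\ l_m .
\]
The middle gap is the interval from $l_{m-2}$ to $h_1$, and it contains $h_0$,
$l_{m-1}$ and $l_m$. If $l_{m-1}<h_0$, the second window has pattern $Z$. So a
permutation counted by $e_3$ has $h_0<l_{m-1}<l_m$, which fixes the relative
order of all entries except $x$. If $c=m+1$, then $h_0<x<h_1$, and $x$ has
three possible places relative to $l_{m-1}$ and $l_m$. If $c=k$, it has two
places relative to $h_{m-1}$. For every other $c$ it has one place. In these
permutations the second window begins with an ascent and is not $Z$, and the
third window has pattern $Z^{(m-1)}$. Neither is a target when $c=m+1$. Hence
$e_3=3$ for $c=m+1$, and $e_3\le2$ for all other $c$.

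Corollary~\ref{cor:margin}(b) and Lemma~\ref{lem:common}(a) now give
\[
 \Delta(Z,Z^{(m+1)})\ge t_1+2t_2+3t_3-0.7\,\eps\ge t_1+2t_2+2.8\,t_3,
\]
and Corollary~\ref{cor:margin}(a) with~\eqref{eq:Ztail} gives the upper bound.
In the same way, $\Delta(Z,Z^{(c)})\le t_1+2t_2+2.76\,t_3$ for
$c\notin\{m,m+1\}$. For $c=m$ we have $s(Z|Z^{(m)})\le2t_1+2.76\,t_3$, so the
margin is below $t_1+2t_2$ by Lemma~\ref{lem:common}(c). Finally, a response
that is not a predecessor has margin at most $0.86\,t_1+2t_2+0.76\,t_3$, by
Lemma~\ref{lem:common}(b) and~\eqref{eq:Ztail}. All these bounds are below the
lower bound for $Z^{(m+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The optimal responses are given by Propositions~\ref{prop:generic},
\ref{prop:L} and~\ref{prop:Z}, and by complementation. A pattern that is not
exceptional concedes a margin above $1.52\,t_1$. The pattern $L$ concedes a
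margin between $t_1+4t_2$ and $t_1+5t_2\le1.5\,t_1$. For odd $k$, the pattern
$Z$ concedes at most $t_1+2t_2+4t_3<t_1+4t_2$. This identifies the optimal
first moves. Their margins are
\[
 t_1+4t_2+O(k^{-3})=\frac1k+\frac3{k^2}+O(k^{-3}),\qquad
 t_1+2t_2+O(k^{-3})=\frac1k+\frac1{k^2}+O(k^{-3})
\]
for even and odd $k$, respectively. Expanding $1/(2-\Delta)$ gives the stated
winning probabilities.
\end{proof}

\section{Further questions}\label{sec:questions}

For $k=3$, optimal play can be read from the table of Elizalde and
Lin~\cite{EL}, and for $k=4$ they give numerical estimates. The bounds in
Section~\ref{sec:optimal} are too coarse for the three lengths that follow.

\begin{question}
Do the optimal responses and first moves of Theorem~\ref{thm:optimal} remain
optimal for $k=5,6,7$?
\end{question}

The optimal response can depend on the time at which the game ends. At time
$k+1$, the odds of $L^{(k)}$ against $L$ are $(k+1):k$, which is less than the
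odds $k:(k-1)$ of the rotation, although $L^{(k)}$ is the better response
overall.

\begin{question}
For which $n$ does the response of Theorem~\ref{thm:optimal} maximize the
conditional probability of winning, given that the game ends at time $n$?
\end{question}

\appendix
\section{Matrices for length three}\label{app:matrices}

The matrices below follow from~\eqref{eq:recurrence}; dots mark the diagonal.
For $A=123$ and $B=312$, the nonzero entries of $M_3$ are $M_3(1,2)=-1$ and
$M_3(3,1)=1$, and
\[
 M_4=\begin{pmatrix*}[r]
 \cdot&0&0&1\\ -1&\cdot&0&1\\ 0&0&\cdot&1\\ 0&0&1&\cdot
 \end{pmatrix*},\qquad
 M_5=\begin{pmatrix*}[r]
 \cdot&0&-1&0&1\\ 1&\cdot&-1&0&1\\ 1&0&\cdot&0&1\\ 1&0&1&\cdot&1\\
 0&-1&0&1&\cdot
 \end{pmatrix*}.
\]
For $A=132$ and $B=213$, the nonzero entries of $M_3$ are $M_3(1,3)=-1$ and
$M_3(2,1)=1$, and
{\small
\[
 M_4=\begin{pmatrix*}[r]
 \cdot&-1&0&0\\ 0&\cdot&1&0\\ 0&1&\cdot&0\\ -1&1&0&\cdot
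 \end{pmatrix*},\qquad
 M_5=\begin{pmatrix*}[r]
 \cdot&-1&1&0&0\\ 0&\cdot&1&0&-1\\ -1&0&\cdot&1&0\\ -1&1&1&\cdot&0\\
 -1&1&1&0&\cdot
 \end{pmatrix*},
\]
\[
 M_6=\begin{pmatrix*}[r]
 \cdot&0&0&1&0&0\\ 0&\cdot&0&0&-1&-1\\ -1&0&\cdot&0&0&0\\
 0&1&-1&\cdot&1&1\\ 0&1&0&1&\cdot&1\\ 0&0&0&1&1&\cdot
 \end{pmatrix*},\qquad
 M_7=\begin{pmatrix*}[r]
 \cdot&1&-2&0&2&1&0\\ 0&\cdot&-2&-1&2&1&0\\ 0&0&\cdot&-1&3&2&0\\
 0&0&-1&\cdot&2&2&0\\ 1&0&-1&0&\cdot&3&1\\ 1&-1&-1&1&2&\cdot&2\\
 1&-2&-1&2&3&2&\cdot
 \end{pmatrix*},
\]
\[
 M_8=\begin{pmatrix*}[r]
 \cdot&2&0&4&4&4&2&0\\ 0&\cdot&0&4&4&5&3&1\\ 1&0&\cdot&4&4&5&2&-1\\
 -1&-2&0&\cdot&3&4&1&-2\\ -1&-3&-1&-1&\cdot&4&2&0\\ 1&-1&2&1&0&\cdot&4&3\\
 2&0&4&3&3&2&\cdot&5\\ 2&0&4&3&4&4&5&\cdot
 \end{pmatrix*},
\]
\[
 M_9=\begin{pmatrix*}[r]
 \cdot&16&17&14&6&6&7&5&0\\ 0&\cdot&17&15&5&5&8&7&2\\
 2&0&\cdot&15&3&2&7&7&2\\ 2&0&1&\cdot&3&1&9&11&6\\
 6&4&5&-3&\cdot&0&10&14&9\\ 10&8&9&0&-6&\cdot&10&17&13\\
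 14&13&14&4&-2&3&\cdot&19&17\\ 16&16&16&5&0&7&14&\cdot&22\\
 16&17&15&3&0&10&19&22&\cdot
 \end{pmatrix*}.
\]
}%
The totals $1,2,5,22,102,587$ of these six matrices coincide with the minima
for $k=3$ and $4\le n\le9$ that were found by exhaustive enumeration
in~\cite{RC}.

\end{document}
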